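\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=2.4cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\logic}[1]{\mathbf{#1}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\fin}{\mathit{fin}}
\newcommand{\wfin}{\mathit{wfin}}
\newcommand{\dfin}{\mathit{dfin}}
\newcommand{\Tr}{\mathit{Tr}}
\newcommand{\At}{\mathit{At}}
\newcommand{\Num}{\mathit{Num}}
\newcommand{\Step}{\mathit{Step}}
\newcommand{\ML}{\mathop{\mathsf{ML}}}

\title{Recursive inseparability for a binary and a unary predicate:\\
a short proof via transitive relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
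\maketitle

\begin{abstract}
The paper gives a short proof of M.\,Rybakov's theorem on the recursive inseparability of first-order logics from their finite counterparts in restricted languages. First, we describe the run of a two-counter machine by a positive two-variable sentence about several transitive relations. Second, we replace these relations with formulas that are transitive by virtue of their form. One replacement settles the theory of finite simple graphs with three variables. Another settles modal logics with a single unary predicate letter and two variables. A third settles the positive fragments of superintuitionistic logics in the same language. The proof also lowers the depth of the Kripke frames needed, from four to three for $\logic{QGL}$ and $\logic{QGrz}$ and from seven to three for $\logic{QInt}$, and it covers $\logic{QS5}$.
\end{abstract}

\section{Introduction}

\subsection{Issues under consideration}

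By the Trakhtenbrot theorem~\cite{Tra}, no recursive set lies between the classical predicate logic $\logic{QCl}$ and the theory of finite models. A single binary letter and three variables suffice for this, even without equality~\cite{Nak}. Non-classical logics become undecidable in still poorer languages: with unary letters only~\cite{Kri}, with two variables~\cite{GS,KKZ}, and with two variables and a single unary letter~\cite{RS}. M.\,Rybakov~\cite{Ryb} brought these two lines together by answering the following questions in the negative.
\begin{itemize}
\item \textit{Is $\logic{QCl}$ recursively separable from the theory of finite simple graphs when only three variables are available?}
\item \textit{Is the modal logic $\logic{QK}$ recursively separable from the logic of finite frames, or of finite domains, when only one unary letter and two variables are available?}
\item \textit{Is such a separation possible for the positive fragment of the intuitionistic logic $\logic{QInt}$?}
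\end{itemize}
Our purpose is a simpler proof of his result, which we obtain in the form below. The notation is that of~\cite{Ryb} and is recalled at the beginning of Sections~\ref{sec:cl}--\ref{sec:int}.

\begin{theorem}\label{th:main}
The following pairs are recursively inseparable, where $*$ is either $\wfin$ or $\dfin$:
\begin{enumerate}
\item[\rm(1)] $\logic{QCl}$ and $\logic{SIB}_\fin$, and also $\logic{QCl}$ and $\logic{SRB}_\fin$, in the positive language with a single binary letter and three variables;
\item[\rm(2)] $\logic{QK}$ and $L_*\oplus\bm{bf}$, in the language with a single unary letter and two variables, where $L$ is any of $\logic{QGL}\oplus\bm{bd}_3$, $\logic{QGrz}\oplus\bm{bd}_3$, $\logic{QwGrz}\oplus\bm{bd}_3$, $\logic{QS5}$;
\item[\rm(3)] $\logic{QInt}$ and $L_*+\bm{cd}$, in the positive language with a single unary letter and two variables, where $L$ is $\logic{QInt}+\bm{bd}_3$ or $\logic{QKC}+\bm{bd}_4$.
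\end{enumerate}
\end{theorem}

Part~(1) is as in~\cite{Ryb}. Parts~(2) and~(3) are stronger than the statements proved there, which have $\bm{bd}_4$ for $\logic{QGL}$ and $\logic{QGrz}$, $\bm{bd}_7$ for $\logic{QInt}$, and $\bm{bd}_8$ for $\logic{QKC}$. Whether these four bounds can be lowered is asked in~\cite[Section~7.3]{Ryb}. The case of $\logic{QS5}$ is announced without proof in~\cite[Section~8]{Ryb}.

\subsection{Short explanation of the technical part}

The proof in~\cite{Ryb}, the only earlier one known to us, turns a Turing machine into tiles and describes a grid by a three-variable axiom. The third variable is then removed by the method of~\cite{KKZ}, separately for modal and intuitionistic logics, and the predicate letters are removed in several rounds. The last intuitionistic round uses an auxiliary frame of eighteen worlds.

We arrange matters so that there is no third variable to remove. In our description of a machine, it is needed only to say that certain relations $R_i$ are transitive. Now, whatever $\alpha_i$ may be, the formulas
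\[
\forall z\,(\alpha_i(z)\wedge P(x,z)\to P(y,z)),\qquad
\Box(\alpha_i\wedge Q(x)\to Q(y)),\qquad
\alpha_i\wedge Q(x)\to Q(y)
\]
are provably transitive in $x$ and $y$. If formulas of this kind are substituted for the $R_i$, the transitivity axioms become theorems and can be dropped. Conversely, every preorder can be defined by such a formula: represent each of its cones by a vertex or a world, and let $\alpha_i$ select those that belong to~$R_i$. The index $i$ is recorded as the length of a path or of a chain. Thus each part of the theorem takes one substitution and one finite model.

Several ingredients are known. Two-variable logic with several transitive relations is undecidable~\cite{GOR,GMV}, already with two of them~\cite{Kie,Kaz}; the device of handing a pair over from one transitive relation to another comes from this line of work. We prove the version we need from scratch, with a Horn description of counter machines in the manner of Aanderaa and B\"orger (see~\cite{BGG}). Storing a relation in possible worlds is Kripke's idea~\cite{Kri}, and comparing individuals by $Q(x)\to Q(y)$ is familiar from logics of linear frames, cf.~\cite{RybLC}. Three-variable codings of many relations by one appear in~\cite{KT,Nak}. From~\cite{Ryb} we keep the general plan (validity by substitution, refutation by an explicit finite model), the use of triangles and distances in graphs, the passage to reflexive relations and positive formulas, and an intuitionistic disjunct that holds off the root. What we add is the use of automatic transitivity in place of the grid axiom, and the three substitutions that implement it.

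Apart from textbook facts on logics and recursive functions, the proof of Theorem~\ref{th:main} relies only on the universality of two-counter machines.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} describes machines by transitive relations. Sections~\ref{sec:cl}, \ref{sec:modal}, and~\ref{sec:int} prove the three parts of Theorem~\ref{th:main}, independently of one another. Sections~\ref{sec:modal3} and~\ref{sec:int3}, which are not needed for the theorem, recover the companion results of~\cite{Ryb} on a unary letter and three variables. Section~\ref{sec:concl} concludes.

\section{Preliminary constructions}\label{sec:prelim}

\subsection{Recursive separability}

Our languages have no equality, constants, or function symbols. Formulas are built with $\bot,\wedge,\vee,\to,\forall,\exists$ and, in the modal case, $\Box$; negation $\neg\theta$ stands for $\theta\to\bot$. A formula is \emph{positive} if $\bot$ does not occur in it. When we rename the arguments of a formula, we permute its bound variables too. For example, $\theta(y)$ is $\theta(x)$ with $x$ and $y$ interchanged throughout, so no new variable appears.

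Sets of formulas $L\subseteq L'$ are \emph{recursively inseparable in a language} if no recursive set lies between their restrictions to that language. The same then holds for every pair $L_1\subseteq L_2$ between $L$ and $L'$. In particular, every set between $L$ and $L'$ is undecidable in that language.

Fix disjoint recursively enumerable sets $\X,\Y\subseteq\mathbb N$ such that no recursive set contains $\X$ and is disjoint from~$\Y$~\cite[\S7.7]{Rog}. To prove $L$ and $L'$ inseparable, it is enough to compute from $n$ a sentence of the language that belongs to $L$ if $n\in\X$ and lies outside $L'$ if $n\in\Y$.

\subsection{Counter machines}

A \emph{configuration} of a two-counter machine is a triple $(q,a,b)$, where $q$ is one of finitely many states and $a,b\in\mathbb N$. Unless $q$ is a halting state, its \emph{successor} is $(q',a+d,b+e)$. Here $q'$ and $d,e\in\{-1,0,1\}$ depend only on $q$ and on which of $a,b$ are zero, and a zero is never decreased. By Minsky's theorem~\cite{Min}, for every partial recursive $f$ there is such a machine that, started with counters $(2^n,0)$, halts with counters $(2^{f(n)},0)$ whenever $f(n)$ is defined.

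Apply this to the function equal to $0$ on $\X$ and to $1$ on $\Y$. Add instructions that load $2^n$ at the start, and others that read and erase the result at the end. We obtain, effectively in $n$, a machine $M_n$ with distinct halting states $q_\X$ and $q_\Y$ whose \emph{run} from $(q_0,0,0)$ ends in $(q_\X,0,0)$ if $n\in\X$, and in $(q_\Y,0,0)$ if $n\in\Y$.

Give the numbers $0,1,2,3,4,5,6,\ldots$ the \emph{colours} $0,1,2,3,1,2,3,\ldots$, and write $[a]$ for the colour of~$a$. Then $[a+1]=[a]^+$, where $0^+=3^+=1$, $1^+=2$, and $2^+=3$. The \emph{type} of $(q,a,b)$ is $(q,[a],[b])$. Write $\tau\leadsto\tau'$ if some configuration of type $\tau$ has a successor of type~$\tau'$. This relation can be computed by inspecting the configurations with $a,b\leqslant4$.

\begin{lemma}\label{lem:type}
Let $(q,a,b)$ and $(q',a',b')$ have types $\tau$ and $\tau'$. If $\tau\leadsto\tau'$, $|a'-a|\leqslant1$, and $|b'-b|\leqslant1$, then $(q',a',b')$ is the successor of $(q,a,b)$.
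\end{lemma}

\begin{proof}
The type $\tau$ determines the next state and the increments $d,e$. Since $\tau\leadsto\tau'$, the next state is $q'$, and $a'-a\equiv d$ and $b'-b\equiv e$ modulo~$3$. All four numbers lie in $\{-1,0,1\}$, so both congruences are equalities.
\end{proof}

\subsection{Transitive relations and two variables}

Take a binary letter $R_\tau=R_{qrs}$ for every type $\tau=(q,r,s)$ of $M_n$, and binary letters $A'_r,B'_r$ for every colour~$r$. The latter serve only to define $A_r(x)=\forall y\,A'_r(x,y)$ and $B_r(x)=\forall y\,B'_r(x,y)$, which say that $x$ is a value of colour $r$ of the first, respectively the second, counter. Let
\begin{align*}
\At_q&=\exists x\exists y\,\big(A_0(x)\wedge B_0(y)\wedge R_{q00}(x,y)\big);\\
\Num_A&=\bigwedge_r\forall x\,\Big(A_r(x)\to\exists y\,\Big(A_{r^+}(y)\wedge\bigwedge_{q,s}\big(R_{qrs}(y,x)\wedge R_{qr^+s}(x,y)\big)\Big)\Big);\\
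\Num_B&=\bigwedge_s\forall x\,\Big(B_s(x)\to\exists y\,\Big(B_{s^+}(y)\wedge\bigwedge_{q,r}\big(R_{qrs}(x,y)\wedge R_{qrs^+}(y,x)\big)\Big)\Big);\\
\Step&=\bigwedge_{\tau\leadsto(q,r,s)}\forall x\forall y\,\big(A_r(x)\wedge B_s(y)\wedge R_\tau(x,y)\to R_{qrs}(x,y)\big);\\
\varphi_n&=\At_{q_0}\wedge\Num_A\wedge\Num_B\wedge\Step\to\At_{q_\X}.
\end{align*}
The sentence $\varphi_n$ is positive and has two variables. Let $\Tr$ be the conjunction of the transitivity axioms for all its letters.

\begin{lemma}\label{lem:X}
If $n\in\X$, then $\Tr\to\varphi_n\in\logic{QInt}$.
\end{lemma}

\begin{proof}
Let $N$ bound the counter values in the run of $M_n$. We reason in intuitionistic natural deduction from $\Tr$ and the premise of $\varphi_n$. Take witnesses $u_0,v_0$ for $\At_{q_0}$. Applying each of $\Num_A$ and $\Num_B$ $N$ times, we get $u_0,\ldots,u_N$ and $v_0,\ldots,v_N$ such that $A_{[a]}(u_a)$, $B_{[b]}(v_b)$, and, for $\tau=(q,[a],[b])$,
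\begin{equation}\label{eq:side}
R_\tau(u_{a'},u_a)\ \text{ if }|a'-a|=1,\qquad R_\tau(v_b,v_{b'})\ \text{ if }|b'-b|=1.
\end{equation}
We derive $R_\tau(u_a,v_b)$ for each configuration $(q,a,b)$ of the run in turn, $\tau$ being its type. For the first configuration, this holds by the choice of $u_0,v_0$. Suppose it holds for $(q,a,b)$, and let the successor $(q',a',b')$ have type~$\tau'$. Transitivity and~\eqref{eq:side} give $R_\tau(u_{a'},v_{b'})$, and then $\Step$ gives $R_{\tau'}(u_{a'},v_{b'})$. The last configuration yields $\At_{q_\X}$.
\end{proof}

\begin{lemma}\label{lem:Y}
If $n\in\Y$, then $\varphi_n$ is false in a finite classical model in which every letter denotes a preorder.
\end{lemma}

\begin{proof}
Choose $N$ so that all counter values in the run are at most $N-3$. On $\{0,\ldots,N\}$, put $g(a)=a+1$ for $a<N$, and $g(N)=N-2$; then $[g(a)]=[a]^+$. Call two numbers \emph{adjacent} if $g$ sends one of them to the other. Adjacent numbers have different colours.

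The domain is $D=\{u_0,\ldots,u_N,v_0,\ldots,v_N\}$. We make $A_r$ define the set $U=\{u_a:[a]=r\}$ by interpreting $A'_r$ as the union of $U\times D$ and the identity, which is a preorder. In the same way, $B_s$ defines $\{v_b:[b]=s\}$. For $\tau=(q,r,s)$, let $R_\tau$ be the reflexive transitive closure of the following arrows:
\begin{enumerate}
\item[(i)] $u_{a'}\to u_a$, if $[a]=r$ and $a'$ is adjacent to $a$;
\item[(ii)] $u_a\to v_b$, if $(q,a,b)$ occurs in the run and has type $\tau$;
\item[(iii)] $v_b\to v_{b'}$, if $[b]=s$ and $b'$ is adjacent to $b$.
\end{enumerate}
By (i) and (iii), $\Num_A$ and $\Num_B$ hold, with witnesses given by $g$. By (ii), $\At_{q_0}$ holds.

Since adjacent numbers differ in colour, no arrow of kind~(i) follows another of that kind, and the same goes for kind~(iii). So $R_\tau(u_{a'},v_{b'})$ implies that the run contains a configuration $(q,a,b)$ of type $\tau$ with $a',b'$ equal or adjacent to $a,b$, respectively. As $a,b\leqslant N-3$, this means $|a'-a|\leqslant1$ and $|b'-b|\leqslant1$. If, moreover, $\tau\leadsto\tau'=(q',[a'],[b'])$, then $(q',a',b')$ occurs in the run by Lemma~\ref{lem:type}, whence $R_{\tau'}(u_{a'},v_{b'})$. Thus $\Step$ holds. Finally, $\At_{q_\X}$ fails, because $q_\X$ does not occur in the run.
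\end{proof}

\subsection{Substitutions we shall consider}

The machine plays no further role. List the letters of $\varphi_n$ as $R_2,\ldots,R_k$; it is convenient to start from~$2$. For $n\in\Y$, let $\bm M=\langle D,R_2,\ldots,R_k\rangle$ be the model of Lemma~\ref{lem:Y}; note that $|D|\geqslant3$. A \emph{cone} of $R_i$ is a set $\{b:R_i(c,b)\}$ with $c\in D$. As $R_i$ is a preorder, its cones are non-empty, and
\begin{equation}\label{eq:cone}
R_i(a,b)\iff\text{every cone of $R_i$ that contains $a$ contains $b$}.
\end{equation}

Given formulas $\rho_2(x,y),\ldots,\rho_k(x,y)$, let $\theta[\rho]$ be the result of substituting them for $R_2,\ldots,R_k$ in~$\theta$. Given also $\gamma(x)$, let $\varphi_n[\gamma,\rho]$ be the result of substituting $\gamma$ for a new unary letter $G$, and the $\rho_i$ for the $R_i$, in
\[
\exists x\,G(x)\to\varphi_n^G,
\]
where $\varphi_n^G$ is $\varphi_n$ with its quantifiers relativized to~$G$. A transitive relation stays transitive on a subset. So, for $n\in\X$, Lemma~\ref{lem:X} shows that $\Tr$ classically implies the displayed formula, and we have the following.

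\begin{corollary}\label{cor:X}
If $n\in\X$, then $\Tr[\rho]\to\varphi_n[\gamma,\rho]$ is a substitution instance of a formula of $\logic{QCl}$.
\end{corollary}

If $n\in\Y$, then $\varphi_n[\gamma,\rho]$ is false in any classical model, and at any world of a modal model, where $\gamma$ defines $D$ and each $\rho_i$ agrees with $R_i$ on~$D$.

\section{Classical theories}\label{sec:cl}

\subsection{Syntax and semantics}

The language has one binary letter $P$. By $\logic{SIB}_\fin$ and $\logic{SRB}_\fin$ we denote the sets of formulas true in all finite models where $P$ is symmetric and, respectively, irreflexive or reflexive. Models of the first kind are the finite simple graphs.

\subsection{Binary relation and three variables}

For $j\geqslant1$ and $2\leqslant i\leqslant k$, define
\begin{align*}
\gamma(x)&=\exists y\exists z\,(P(x,y)\wedge P(y,z)\wedge P(z,x));\\
\pi_1(x,z)&=P(x,z),\qquad \pi_{j+1}(x,z)=\exists y\,(P(x,y)\wedge\pi_j(y,z));\\
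\nu_j(z)&=\exists x\,(\gamma(x)\wedge\pi_j(x,z));\\
\alpha_i(z)&=\neg\nu_{i-1}(z)\wedge\forall y\,(P(z,y)\to\nu_{i-1}(y));\\
\rho_i(x,y)&=\forall z\,(\alpha_i(z)\wedge\pi_i(x,z)\to\pi_i(y,z)).
\end{align*}
Here $\pi_j(x,z)$ says that a walk of length $j$ leads from $x$ to $z$. The sentence $\psi_n=\varphi_n[\gamma,\rho]$ has three variables.

\begin{lemma}\label{lem:clX}
If $n\in\X$, then $\psi_n\in\logic{QCl}$.
\end{lemma}

\begin{proof}
Each $\rho_i$ is transitive in every model. Apply Corollary~\ref{cor:X}.
\end{proof}

\begin{lemma}\label{lem:clY}
If $n\in\Y$, then $\psi_n$ is false in a finite simple graph that contains a triangle.
\end{lemma}

\begin{proof}
Make $D$ a clique. For every $i$ and every cone $C$ of $R_i$, add a vertex $h_{i,C}$ and join it to each element of $C$ by a separate path of length $i$ with new inner vertices.

A cycle through a new vertex contains two whole paths, so it is not a triangle. Hence $\gamma$ defines~$D$. A walk can be prolonged inside the clique, so $\nu_j(z)$ says that $z$ is at distance at most $j$ from~$D$. Along a path from $C$ to $h_{i,C}$, this distance is $0,1,\ldots,i$. Thus every inner vertex has a neighbour farther from $D$, while all neighbours of $h_{i,C}$ are at distance $i-1$. It follows that $\alpha_i$ holds exactly at the vertices $h_{i,C}$.

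A walk of length $i$ from $a\in D$ to $h_{i,C}$ must move away from $D$ at each step, so it exists just when $a\in C$. By~\eqref{eq:cone}, $\rho_i$ agrees with $R_i$ on~$D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(1)]
Let $\theta^+$ be $\theta$ with $\bot$ replaced by $\forall x\forall y\,P(x,y)$. If $P$ is not the universal relation, then $\theta^+$ is equivalent to~$\theta$. If it is, then every positive formula is true. So Lemmas~\ref{lem:clX} and~\ref{lem:clY} hold for the positive sentence $\psi_n^+$ as well, which settles $\logic{SIB}_\fin$. For $\logic{SRB}_\fin$, substitute $\neg P$ for $P$ in $\psi_n$ before applying ${}^+$, and take the complement of the edge relation. It is reflexive, symmetric, and not universal.
\end{proof}

\section{Modal predicate logics}\label{sec:modal}

\subsection{Syntax and semantics}

We use Kripke semantics with expanding domains and the standard names of logics; see~\cite{CZ,GSS}. The least normal modal predicate logic is $\logic{QK}$, and $L\oplus\theta$ is the least normal extension of $L$ containing~$\theta$. The Barcan formula $\bm{bf}$ is valid when the domain is constant, and $\bm{bd}_m$ is valid on transitive frames of depth at most $m$, a single world having depth one. The logic of the finite frames of $L$ is $L_\wfin$. The logic of the frames of $L$ equipped with finite domains at all worlds is $L_\dfin$.

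All our countermodels have a finite constant domain and one unary letter $Q$. The extension of $Q$ at a world is called the \emph{pattern} of that world. For a class $\mathscr C$ of frames, let $\ML\mathscr C$ be the set of formulas true in all models with a finite constant domain over frames of~$\mathscr C$. This is a normal logic containing $\bm{bf}$. If the frames of $\mathscr C$ validate $L$, then $\ML\mathscr C$ includes $L_\dfin\oplus\bm{bf}$; if they are also finite, it includes $L_\wfin\oplus\bm{bf}$ too.

\subsection{A unary letter and two variables}

Call $\mathscr C$ a \emph{wKKZ class} if, for every $m$, some frame of $\mathscr C$ has a world that sees at least $m$ worlds, each of which sees at least $m$ worlds. Every class satisfying the weak Kontchakov--Kurucz--Zakharyaschev condition of~\cite{Ryb} has this property. Define
\begin{align*}
x\prec y&=\Box(Q(y)\to Q(x))\wedge\neg\Box(Q(x)\to Q(y));\\
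\chi_1(x)&=Q(x),\qquad\chi_{j+1}(x)=Q(x)\wedge\exists y\,(y\prec x\wedge\chi_j(y)),\qquad\sigma_j=\exists x\,\chi_j(x);\\
\gamma(x)&=\Diamond(\sigma_{k+1}\wedge\neg Q(x));\\
\rho_i(x,y)&=\Box(\sigma_i\wedge\neg\sigma_{i+1}\wedge Q(x)\to Q(y)).
\end{align*}
At any world, $\prec$ defines a strict partial order, and $\sigma_j$ says that the pattern contains a chain of $j$ elements in this order. The sentence $\psi_n^\Box=\varphi_n[\gamma,\rho]$ has two variables and no letter but~$Q$.

\begin{lemma}\label{lem:mX}
If $n\in\X$, then $\psi_n^\Box\in\logic{QK}$.
\end{lemma}

\begin{proof}
In $\logic{QK}$, the formulas $\Box(\alpha\wedge Q(x)\to Q(y))$ and $\Box(\alpha\wedge Q(y)\to Q(z))$ imply $\Box(\alpha\wedge Q(x)\to Q(z))$. Hence $\Tr[\rho]\in\logic{QK}$, and Corollary~\ref{cor:X} applies.
\end{proof}

\begin{lemma}\label{lem:mY}
If $n\in\Y$ and $\mathscr C$ is a wKKZ class, then $\psi_n^\Box\notin\ML\mathscr C$.
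\end{lemma}

\begin{proof}
Add new individuals $t_1,\ldots,t_{k+1}$ to $D$, and put $T_j=\{t_1,\ldots,t_j\}$. We use two lists of patterns:
\begin{itemize}
\item \emph{main}: $T_{k+1}$, and $C\cup T_i$ for every $i\in\{2,\ldots,k\}$ and every cone $C$ of $R_i$;
\item \emph{auxiliary}: $T_1,\ldots,T_{k+1}$, and $\{a\}$ for every $a\in D$.
\end{itemize}
Let the lists have lengths $p$ and $p'$, and apply the definition of a wKKZ class with $m=p+pp'$. We get a world $w$ and $p$ worlds seen from it, each of which sees at least $m$ worlds. Call these $p$ worlds \emph{main}, and give them the main patterns, one each. Every main world sees at least $pp'$ worlds that are not main. So we can choose $p'$ of these for each main world, with no world chosen twice, and give them the auxiliary patterns. All remaining worlds get the empty pattern. It does not matter which of the three groups $w$ itself falls into.

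Every pattern containing $t_j$ includes $T_j$, and a main world sees all auxiliary patterns. Therefore, at a main world, $\prec$ is the order $t_1\prec\dots\prec t_{k+1}$, with the elements of $D$ incomparable to everything. Hence a main world with pattern $C\cup T_i$ satisfies $\sigma_j$ just when $j\leqslant i$, and the main world with pattern $T_{k+1}$ satisfies $\sigma_{k+1}$. About the other worlds we need only know that $\sigma_j$ requires a pattern of at least $j$ elements.

Every world satisfying $\sigma_{k+1}$ thus has pattern $T_{k+1}$, and $w$ sees such a world. So $\gamma$ defines $D$ at~$w$.

Now let $a\in D$ and $2\leqslant i\leqslant k$. A world satisfying $\sigma_i\wedge Q(a)$ has $a$ and at least one more element in its pattern, so it is main. Consequently, $\sigma_i\wedge\neg\sigma_{i+1}\wedge Q(a)$ holds exactly at the main worlds with patterns $C\cup T_i$ such that $a\in C$. All of them are seen from~$w$. By~\eqref{eq:cone}, at $w$ the formula $\rho_i$ agrees with $R_i$ on~$D$. Thus $\psi_n^\Box$ is false at~$w$.
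\end{proof}

The two lemmas give the following theorem.

\begin{theorem}\label{th:modal}
For every wKKZ class $\mathscr C$, the logics $\logic{QK}$ and $\ML\mathscr C$ are recursively inseparable in the language with a single unary letter and two variables.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}(2)]
Apply Theorem~\ref{th:modal} to the finite transitive trees of depth three, taken irreflexive for $\logic{QGL}$ and $\logic{QwGrz}$ and reflexive for $\logic{QGrz}$. For $\logic{QS5}$, apply it to the finite clusters.
\end{proof}

\begin{remark}
For arbitrary wKKZ classes, \cite[Section~4.5]{Ryb} uses three unary letters. That section also treats classes with \emph{unbounded branching}, that is, with no finite bound on the number of worlds seen from a world, using one binary and two unary letters. Our proof covers this case with one letter of each kind. Take $\prec$ to be a binary letter denoting the order of the $t_j$ at every world; the auxiliary patterns are then unnecessary.
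\end{remark}

\subsection{A unary letter and three variables}\label{sec:modal3}

The next statement follows from Section~\ref{sec:cl} by Kripke's substitution, as in~\cite[Section~4.3]{Ryb}.

\begin{proposition}
Let $\mathscr C$ have unbounded branching, and let $L$ be closed under substitution, with $\logic{QCl}\subseteq L\subseteq\ML\mathscr C$. Then $L$ and $\ML\mathscr C$ are recursively inseparable in the positive language with a single unary letter and three variables.
\end{proposition}

\begin{proof}
Substitute $\Box(Q(x)\vee Q(y))$ for $P(x,y)$ in $\psi_n^+$. For $n\in\X$, the result is in~$L$. For $n\in\Y$, take as the domain the vertex set $V$ of the graph from Lemma~\ref{lem:clY}, and take a world $w$ that sees at least $|V|^2$ worlds. For each non-adjacent pair $a,b$, including $a=b$, give one of these worlds the pattern $V\setminus\{a,b\}$. Give all other worlds the pattern~$V$. At $w$, the substituted formula defines the edge relation, so the sentence is false there.
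\end{proof}

\section{Superintuitionistic predicate logics}\label{sec:int}

\subsection{Syntax and semantics}

Frames are now partial orders, patterns grow along the order, and $\Vdash$ is intuitionistic forcing~\cite{GSS}. We write $L+\theta$ for the least superintuitionistic predicate logic containing $L$ and~$\theta$. The logic $\logic{QKC}=\logic{QInt}+\neg p\vee\neg\neg p$ is valid on frames with a greatest world. The formula $\bm{cd}$ is the constant domain axiom, and $\bm{bd}_m$, $L_\wfin$, $L_\dfin$ have the same meaning as in Section~\ref{sec:modal}. A formula refuted over a finite frame of $L$ with a finite constant domain lies outside both $L_\wfin+\bm{cd}$ and $L_\dfin+\bm{cd}$.

When the domain is constant, $w\Vdash\forall x\,\theta(x)$ just means that $w\Vdash\theta(a)$ for all~$a$. We use two facts about such models; both are immediate by induction on formulas.
\begin{enumerate}
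\item[(F1)] Suppose that certain formulas are forced, under all assignments, at every world other than the root. Then so is every formula built from them by $\wedge,\vee,\to,\forall,\exists$, and at the root these operations act on such formulas classically.
\item[(F2)] Add a greatest world whose pattern is the whole domain. It forces all positive formulas, and the forcing of positive formulas at the old worlds does not change.
\end{enumerate}

\subsection{Positive formulas with a unary letter and two variables}

Define
\begin{align*}
\lambda_0(x)&=\forall y\,(Q(x)\to Q(y)),\qquad
\lambda_{j+1}(x)=\forall y\,\big((Q(x)\to Q(y))\vee\lambda_j(y)\big),\qquad
\beta_j=\forall x\,\lambda_j(x);\\
\rho_i(x,y)&=\varepsilon\vee\big(\beta_i\wedge Q(x)\to Q(y)\vee\beta_{i-1}\big),\qquad\text{where }\varepsilon=\exists x\,Q(x).
\end{align*}
The sentence $\psi_n^{\mathit{int}}=\varphi_n[\rho]$ is positive and has two variables and no letter but~$Q$.

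\begin{lemma}\label{lem:iX}
If $n\in\X$, then $\psi_n^{\mathit{int}}\in\logic{QInt}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:X} and substitution, it suffices to derive $\rho_i(x,z)$ from $\rho_i(x,y)$ and $\rho_i(y,z)$. If either premise gives $\varepsilon$, we are done. In the remaining case we have both implications. From $\beta_i\wedge Q(x)$ the first yields $Q(y)\vee\beta_{i-1}$, and then the second yields $Q(z)\vee\beta_{i-1}$.
\end{proof}

\begin{lemma}\label{lem:iY}
If $n\in\Y$, then $\psi_n^{\mathit{int}}$ is refuted over a finite tree of depth at most three with a finite constant domain.
\end{lemma}

\begin{proof}
Replace each element of $\bm M$ by $k$ indistinguishable copies. The relations are still preorders, and $\varphi_n$ is still false, since it has no equality. Now every cone other than $D$ omits at least $k$ elements. So, for every $i$ and every cone $C\ne D$ of $R_i$, we can choose sets
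\[
C=C_1\subsetneq C_2\subsetneq\dots\subsetneq C_i\subsetneq D.
\]
The domain of our model is $D$. The root $o$ has the empty pattern. Above it are worlds $w_{i,C}$ with patterns $C$, and above $w_{i,C}$ are $i-1$ leaves with patterns $C_2,\ldots,C_i$.

Let $w\ne o$. The patterns seen from $w$ form a chain of $m$ non-empty proper subsets of $D$, where $m=i$ if $w=w_{i,C}$, and $m=1$ if $w$ is a leaf. Let $\ell(a)$ be the number of these sets that contain~$a$. Then $\ell$ takes all the values $0,\ldots,m$, and
\[
w\Vdash Q(a)\to Q(b)\iff\ell(a)\leqslant\ell(b).
\]
Hence, by induction on $j$, we have $w\Vdash\lambda_j(a)$ just when $\ell(a)\leqslant j$. So $w\Vdash\beta_j$ just when $m\leqslant j$.

The root forces no $Q(a)$. Therefore, for $i\geqslant2$, the worlds that force $\beta_i\wedge Q(a)$ but not $\beta_{i-1}$ are exactly the $w_{i,C}$ with $a\in C$. Since $o\nVdash\varepsilon$, we obtain from~\eqref{eq:cone} that
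\[
o\Vdash\rho_i(a,b)\iff R_i(a,b).
\]
Every other world forces $\varepsilon$, and so every $\rho_i(a,b)$. By~(F1), $o\nVdash\varphi_n[\rho]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(3)]
For $\logic{QInt}+\bm{bd}_3$, use Lemmas~\ref{lem:iX} and~\ref{lem:iY}. For $\logic{QKC}+\bm{bd}_4$, add a greatest world to the countermodel by~(F2).
\end{proof}

\subsection{Positive formulas with a unary letter and three variables}\label{sec:int3}

A third variable saves one more level. The argument is a variant of that in~\cite[Section~5.2]{Ryb}.

\begin{proposition}
With three variables in place of two, Theorem~\ref{th:main}(3) holds for $L=\logic{QInt}+\bm{bd}_2$ and for $L=\logic{QKC}+\bm{bd}_3$.
\end{proposition}

\begin{proof}
In $\psi_n^+$, replace every subformula $\theta$ with $(\theta\to\varepsilon)\to\varepsilon$, and then substitute $Q(x)\wedge Q(y)\to\forall x\,Q(x)$ for $P(x,y)$. The first step is Kolmogorov's translation with $\varepsilon$ in the role of~$\bot$. That translation sends classically valid formulas to theorems of minimal logic~\cite[Section~2.3]{TvD}, where $\bot$ behaves as a proposition letter. So the result is in $\logic{QInt}$ if $n\in\X$.

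If $n\in\Y$, take the vertices of the graph from Lemma~\ref{lem:clY} as the domain. Above a root with the empty pattern, put a leaf with pattern $\{a,b\}$ for each non-adjacent pair $a,b$, including $a=b$. No world forces $\forall x\,Q(x)$, so at the root the formula substituted for $P$ defines the edge relation. A formula $(\theta\to\varepsilon)\to\varepsilon$ is forced at all leaves, and it is forced at the root just when $\theta$ is. By~(F1), the root refutes our sentence. For $\logic{QKC}+\bm{bd}_3$, use~(F2).
\end{proof}

\section{Conclusion}\label{sec:concl}

\subsection{Summary of results}

All the inseparability results above come from the one sentence $\varphi_n$. For languages with two variables, they compare with those of~\cite{Ryb} as follows.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Quantity} & \textbf{Proved in~\cite{Ryb}} & \textbf{Here}\\
\hline
Unary letters for a wKKZ class, in particular for $\logic{QS5}$ & 3 & 1\\
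Depth for $\logic{QwGrz}$, with one unary letter & 3 & 3\\
Depth for $\logic{QGL}$ and $\logic{QGrz}$, with one unary letter & 4 & 3\\
Depth for $\logic{QInt}$, with one unary letter & 7 & 3\\
Depth for $\logic{QKC}$, with one unary letter & 8 & 4\\
\hline
\end{tabular}
\end{center}
We have dealt with inseparability only. The supplementary statements of~\cite{Ryb} on $\Sigma^0_1$- and $\Pi^0_1$-hardness and on decidable fragments are not reproved here.

\subsection{Future work}

In our two-variable countermodels, the second level of worlds stores the cones, and the third serves only to tell which preorder a cone belongs to. We do not know whether the third level can be avoided, that is, whether the logics of frames of depth two are undecidable with a single unary letter and two variables; cf.~\cite[Section~7.3]{Ryb}.

\end{document}
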